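# A short proof of Shamir's spectral sequence for Hochschild cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shamir constructed a multiplicative spectral sequence converging to the Hochschild cohomology of a simply connected dg algebra $A$. We obtain it by taking any semifree bimodule resolution $P$ of $A$ and filtering $\operatorname{End}_{A^e}(P)$ by the condition $f(P)\subseteq PA^{\ge p}$. The product is composition, so multiplicativity takes one line, and the shearing map is the projection onto the first quotient of the filtration. We also prove strong convergence in finite type, and resolve an ambiguity in the theorem's clause on infinite cycles.

## 1. Introduction

Let $k$ be a field. Following Shamir [Sh], an augmented dg $k$-algebra (dga) $A$ is *simply connected* if
$$A^{<0}=0,\qquad H^0(A)=k,\qquad \operatorname{Ext}^0_A(k,k)=k.$$
It is *bounded* if $H^p(A)=0$ for large $p$, and of *finite type* if every $H^p(A)$ is finite dimensional.

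Write $I$ for the augmentation ideal and $A^e=A\otimes A^{\mathrm{op}}$. Vector spaces are regarded as bimodules through the augmentation. The Hochschild cohomology of $A$ is the Yoneda algebra $HH^*(A)=\operatorname{Ext}^*_{A^e}(A,A)$. The functor $-\otimes^{\mathbf L}_Ak$ induces the *shearing map*
$$\chi:HH^*(A)\to\operatorname{Ext}^*_A(k,k).$$

We index cohomologically: Shamir's $E^r_{p,q}$ is our $E_r^{-p,-q}$.

**Theorem 1** (Shamir [Sh, Theorem 1.3]). *Let $A$ be a simply connected dga. There is a conditionally convergent multiplicative spectral sequence*
$$E_2^{p,q}=\operatorname{Ext}^q_{A^e}(A,H^p(A))\ \Longrightarrow\ HH^{p+q}(A)$$
*with the following properties.*

*(a) Under the adjunction isomorphism $\operatorname{Ext}^*_{A^e}(A,k)\cong\operatorname{Ext}^*_A(k,k)$, the infinite cycles in $E_2^{0,*}$ form the image of $\chi$.*

*(b) If $A$ is bounded, the spectral sequence converges strongly.*

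*(c) If $A$ is of finite type, then $E_2\cong H^*(A)\otimes\operatorname{Ext}^*_A(k,k)$ as bigraded algebras.*

The term *infinite cycle* has two meanings in the literature. In (a) it means a class represented by an actual cocycle of the filtered complex, that is, one killed by the connecting map of the exact couple. It can also mean a class that survives to every page. The next result settles what happens under that second reading.

**Theorem 2.** *If $A$ is bounded or of finite type, the spectral sequence converges strongly, and a class in $E_2^{0,*}$ survives to every page if and only if it lies in the image of $\chi$. For general simply connected $A$ this equivalence is false, both for our construction and for Shamir's.*

Thus the first reading is the one under which (a) holds in general. Shamir's applications concern bounded algebras, where the two readings agree.

### Previous work

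Cohen, Jones and Yan [CJY] constructed the topological prototype for the loop homology of a closed manifold. Félix, Thomas and Vigué-Poirrier [FTV] gave an explicit model of $\chi$ for cochains on such a manifold.

The only published proof of the full Theorem 1 that I know is [Sh, §§3–8]. It applies $\operatorname{Ext}_{A^e}(A,-)$ to the ideals $A^{\ge p}$ and pairs these ideals using the two-sided bar construction. It then verifies Massey's criterion for a multiplicative exact couple with cones, cylinders and homotopy extension. It also compares three descriptions of $\chi$, and uses a result of Dwyer, Greenlees and Iyengar to identify $E_2$.

A shorter route is suggested by the twisted convolution algebra $\operatorname{Hom}^\tau(BA,A)$, studied by Negron [N], Herscovich [H], and Briggs and Gélinas [BG]. The last of these papers also studies its radical filtration and the shearing map. One can filter this algebra by the degree of the values. That route needs the bar coalgebra and its twisting cochain, the theorem that convolution computes the Yoneda product [N, Theorem 1.1], and the corresponding comparisons for $\operatorname{Ext}_A(k,k)$ and $\chi$.

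### What is new

We filter the dga that *defines* the Yoneda product, using only the right action of $A$ on the resolution. The proof of Theorem 1 therefore needs no explicit resolution, diagonal map, twisting cochain or pairing of exact couples. It also needs no comparison between cup and Yoneda products.

The ideals $A^{\ge p}$ are Shamir's, and the truncation in Step 1 is a familiar device from rational homotopy theory. The contributions are the resulting proof and Theorem 2. No result of [Sh] is used.

## 2. Standard facts

We use the Koszul sign rule. A homogeneous bimodule map thus satisfies $f(axb)=(-1)^{|f||a|}af(x)b$, and its coboundary is $\partial f=df-(-1)^{|f|}fd$. The proof of Theorem 1 rests on three general facts.

**(F1) Resolutions** [FHT, §6]. A dg module over a dga $\Lambda$ is *semifree* if it has an exhaustive filtration $0=P_0\subseteq P_1\subseteq\cdots$ whose quotients are sums of shifts of $\Lambda$. Every dg module $M$ has a semifree resolution $P\to M$. The functor $\operatorname{Hom}_\Lambda(P,-)$ is exact, preserves quasi-isomorphisms and computes $\operatorname{Ext}_\Lambda(M,-)$. The Yoneda algebra of $M$ is $H(\operatorname{End}_\Lambda P)$. A quasi-isomorphism between semifree modules is a homotopy equivalence.

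**(F2) Invariance** [K, §6.1], [FHT, §6]. If $R\to\Lambda$ is a quasi-isomorphism of dgas, then restriction is an equivalence of derived categories, and the natural maps $M\otimes^{\mathbf L}_RN\to M\otimes^{\mathbf L}_\Lambda N$ are isomorphisms.

**(F3) Filtered dgas** [M, §§2.2–2.3]. Let $\mathcal E=F^0\supseteq F^1\supseteq\cdots$ be subcomplexes of a dga with $F^pF^r\subseteq F^{p+r}$. The associated spectral sequence is multiplicative, with all products induced by that of $\mathcal E$. In particular, the canonical injection $\operatorname{gr}H(\mathcal E)\to E_\infty$ is a map of algebras.

By definition, the spectral sequence *converges conditionally* to $H(\mathcal E)$ if $\lim_pH(F^p)=\lim^1_pH(F^p)=0$ [B, Definition 5.10]. If, in addition, only finitely many nonzero differentials leave each position $(p,q)$, it *converges strongly* [B, Theorem 7.1 and the remark after it]. This means that the injection above is an isomorphism and that the filtration of $H(\mathcal E)$ is complete and Hausdorff.

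## 3. Proof of Theorem 1

### Step 1. We may assume that $A^0=k$ and $A^1=0$

Suppose that $n\ge1$ and $H^i(A)=0$ for $0<i<n$. Choose a complement $W$ to $d(A^{n-1})$ in $A^n$. Then
$$R=k\oplus W\oplus A^{>n}$$
is a sub-dga of $A$, because $2n>n$. The inclusion is a quasi-isomorphism, because $W\cap\ker d\cong H^n(A)$ and $dW=dA^n$. By (F2), applied to $R\to A$ and $R^e\to A^e$, replacing $A$ by $R$ changes none of the groups, products or maps in the theorem.

Make this replacement with $n=1$, so that $A^0=k$ and $I=A^{\ge1}$. In the exact sequence
$$0=\operatorname{Ext}^{-1}_A(A,k)\to\operatorname{Ext}^{-1}_A(I,k)\to\operatorname{Ext}^0_A(k,k)\to\operatorname{Ext}^0_A(A,k),$$
the last map is the identity of $k$. Hence $\operatorname{Ext}^{-1}_A(I,k)=0$.

Every linear form on $A^1$, extended by zero, is an $A$-linear cocycle $I\to k$ of degree $-1$. Its Ext class is zero, so it vanishes on $H^1(I)=A^1\cap\ker d$. Thus $H^1(A)=0$, and we can make the replacement again with $n=2$. From now on $I=A^{\ge2}$.

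### Step 2. The filtered algebra

Let $\pi:P\to A$ be any semifree resolution over $A^e$. Since $k$ is a field, $A\otimes A$ is semifree as a right $A$-module, and hence so is $P$. Therefore $P\otimes_A-$ is exact and $\pi$ is a homotopy equivalence of right modules. It follows that
$$\pi\otimes1:P\otimes_AM\to M\quad\text{is a quasi-isomorphism for every dg bimodule }M.\tag{1}$$
In particular $K=P\otimes_Ak=P/PI$, with the induced map $\bar\pi:K\to k$, is a semifree resolution of the left module $k$.

Put $\mathcal E=\operatorname{End}_{A^e}(P)$. By definition, $HH^*(A)=H(\mathcal E)$ as algebras, and $\chi$ is induced by
$$\mathcal E\to\operatorname{End}_A(K),\qquad f\mapsto f\otimes_Ak.\tag{2}$$

Let $J^p=A^{\ge p}$, a dg ideal, and set
$$F^p=\{f\in\mathcal E: f(P)\subseteq PJ^p\}=\operatorname{Hom}_{A^e}(P,P\otimes_AJ^p).$$
For $f\in F^p$ and $g\in F^r$ we have
$$fg(P)\subseteq f(PJ^r)=f(P)J^r\subseteq PJ^{p+r}.$$
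So $\mathcal E$ is a filtered dga, and (F3) gives a multiplicative spectral sequence.

By (1), composition with $\pi$ gives compatible quasi-isomorphisms
$$F^p\to G^p:=\operatorname{Hom}_{A^e}(P,J^p).$$
From $E_1$ onwards we may therefore compute groups and differentials with $G$. Note that $G^p/G^r=\operatorname{Hom}_{A^e}(P,J^p/J^r)$ for $r\ge p$.

### Step 3. The $E_2$-term

For a vector space $V$, put $T^q(V)=\operatorname{Ext}^q_{A^e}(A,V)$. The functor $T^q$ is additive. It is therefore exact, since short exact sequences of vector spaces split.

We have $E_1^{p,q}=H^{p+q}(G^p/G^{p+1})=T^q(A^p)$. Represent a class by a bimodule map $h:P\to A^p$ with $hd=0$. The ideal $I=A^{\ge2}$ acts as zero on both sides of
$$J^p/J^{p+2}=A^p\oplus A^{p+1}.$$
So $h$ is also a bimodule map into $J^p/J^{p+2}$, and as such its coboundary is $d_Ah$. Hence $d_1=T^q(d_A)$, and exactness gives
$$E_2^{p,q}=T^q(H^p(A))=\operatorname{Ext}^q_{A^e}(A,H^p(A)).$$

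### Step 4. Convergence

The groups $\lim_pH(G^p)$ and $\lim^1_pH(G^p)$ are the kernel and cokernel of $1-s$ on
$$\prod_{p\ge0}H(G^p)=\operatorname{Ext}^*_{A^e}\Big(A,\prod_{p\ge0}J^p\Big),$$
where $s(a_0,a_1,\dots)=(a_1,a_2,\dots)$. On the degree $n$ part of $\prod_pJ^p$ we have $s^{n+1}=0$. So $1-s$ is an automorphism of this dg bimodule, and both groups vanish. This is conditional convergence.

If $A$ is bounded, then $E_2$ has finitely many nonzero columns. Hence $d_r=0$ for large $r$, and (F3) gives (b).

### Step 5. The shearing map

The quotient $PJ^p/PJ^{p+1}$ is $K\otimes A^p$, with $A^p$ in degree $p$. It is killed by $I$ on the right, so bimodule maps from $P$ to it factor through $K$. Thus
$$E_0^{p,*}=F^p/F^{p+1}=\operatorname{Hom}_A(K,K\otimes A^p).\tag{3}$$
For $p=0$, this identifies the projection $\mathcal E\to\mathcal E/F^1$ with the map (2).

Since $A^1=0$, we have $E_2^{0,*}=E_1^{0,*}=H(\operatorname{End}_AK)$. Its identification with $T^*(k)$ in Step 3 is induced by
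$$\operatorname{End}_A(K)\xrightarrow{\ \bar\pi\circ-\ }\operatorname{Hom}_A(K,k)=\operatorname{Hom}_{A^e}(P,k),$$
and so is the adjunction isomorphism. The classes in $E_2^{0,*}$ represented by cocycles of $\mathcal E$ form the image of (2) in cohomology, which is the image of $\chi$. This proves (a).

### Step 6. The product on $E_2$

Elements of $\mathcal E$ commute with right multiplication. In terms of (3), the product on $E_0$ is therefore
$$f\cdot g=(1\otimes\mu)(f\otimes1)g,\tag{4}$$
where $\mu$ is the multiplication of $A$.

For $a\in A^p$ and homogeneous $u\in\operatorname{End}_A(K)$, define $\phi(a\otimes u)\in E_0^{p,*}$ by
$$\phi(a\otimes u)(x)=(-1)^{|a||u(x)|}\,u(x)\otimes a.$$
Substitution into the definition of $\partial$ and into (4) gives
$$d_0\phi(a\otimes u)=(-1)^{|a|}\phi(a\otimes\partial u),\qquad
\phi(a\otimes u)\cdot\phi(b\otimes v)=(-1)^{|u||b|}\phi(ab\otimes uv).$$
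So $\phi$ induces a map of bigraded algebras
$$\phi_1:A\otimes\operatorname{Ext}^*_A(k,k)\to E_1.$$

Since $\bar\pi$ vanishes outside degree $0$, the composite $(\bar\pi\otimes1)\phi(a\otimes u)$ is $x\mapsto\bar\pi(u(x))\,a$. In bidegree $(p,q)$, then, $\phi_1$ is the case $V=A^p$ of the natural map
$$\nu_V:V\otimes T^q(k)\to T^q(V),\qquad a\otimes[h]\mapsto[x\mapsto h(x)a].$$
This is a natural transformation between exact functors of $V$. Hence $\phi_1$ carries $d_A\otimes1$ to $d_1=T^q(d_A)$, and the induced algebra map
$$H^*(A)\otimes\operatorname{Ext}^*_A(k,k)\to E_2$$
is $\nu_{H^p(A)}$ in column $p$. The map $\nu_V$ is an isomorphism for $V=k$, and so for every finite-dimensional $V$. This proves (c) and completes the proof. ∎

**Remarks.**

1. Formula (4) also describes the product on $E_2$ without finite type. For $\alpha\in\operatorname{Ext}_A(k,H^p(A))$ and $\beta\in\operatorname{Ext}_A(k,H^r(A))$, with the coefficients placed in degrees $p$ and $r$, the product is $\mu(\alpha\otimes1)\beta$. To see this, lift the coefficients linearly to cocycles of $A$ and apply (4).

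2. Step 2 and the proof of conditional convergence do not use Step 1. They give a multiplicative, conditionally convergent spectral sequence with $E_1^{p,q}=\operatorname{Ext}^q_{A^e}(A,A^p)$ for every augmented dga with $A^{<0}=0$. This recovers [Sh, Proposition 1.4].

## 4. Proof of Theorem 2

This section is not needed for Theorem 1. It uses the bar and Hochschild complexes, but only as complexes.

### Strong convergence

Let $A^0=k$ and $A^1=0$. The space $\operatorname{Ext}^*_A(k,k)$ is the graded dual of the cohomology of the bar complex $\bigoplus_n(I[1])^{\otimes n}$. Filter this complex by length. The $n$th quotient has cohomology $(H(I)[1])^{\otimes n}$, which vanishes in degrees below $n$. Two things follow:

- $\operatorname{Ext}^0_A(k,k)=k$, so any such $A$ is simply connected.
- If $A$ is of finite type, every $\operatorname{Ext}^q_A(k,k)$ is finite dimensional.

In the finite type case, each $E_2^{p,q}$ is therefore finite dimensional by Theorem 1(c). Only finitely many nonzero differentials can leave it, so (F3) gives strong convergence. The bounded case is Theorem 1(b).

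In either case the map $HH^*(A)\to E_\infty^{0,*}=\bigcap_rE_r^{0,*}$ is onto. By Step 5, the classes that survive to every page are exactly those in the image of $\chi$.

### A counterexample in general

Over any field $k$, let
$$S=k[t,w,x_1,x_2,\dots],\qquad |t|=|x_n|=2,\quad |w|=4.$$
Let $\mathfrak a_n\subset S$ be the ideal generated by $w-tx_n$ and all $x_m$ with $m\ne n$, so that $S/\mathfrak a_n=k[t,x_n]$. Form the commutative square-zero extension
$$A=S\oplus\bigoplus_{n\ge1}(S/\mathfrak a_n)\,y_n,\qquad |y_n|=2n+2,\quad y_my_n=0,\quad d=0.$$
Here $A^0=k$ and $A^1=0$, so $A$ is simply connected and Step 1 leaves it unchanged. Our spectral sequence comes from the tower $\operatorname{Ext}^*_{A^e}(A,J^p)$, which is also the tower that defines Shamir's [Sh, §5].

Let $M$ be $A$ or one of the quotients $A/J^N$. The degree $n$ part of the Hochschild complex is $\prod_j\operatorname{Hom}^{n-j}(A^{\otimes j},M)$. Since $d=0$, its differential raises $j$ by exactly one. So $\operatorname{Ext}^{-1}_{A^e}(A,M)$ splits as a product over $j$, naturally in $M$. The factor $j=1$ is the space of derivations $A\to M$ of degree $-2$; there are no nonzero inner ones because $M^{-2}=0$.

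Let $\xi:A\to k$ be the derivation that sends $t$ to $1$ and the other generators to $0$. It defines a class in $E_2^{0,-1}$.

*The class $\xi$ survives to every page.* For $N\ge1$, the derivation
$$\theta_N=\frac{\partial}{\partial t}+(x_1+\dots+x_N)\frac{\partial}{\partial w}$$
of $S$ preserves $\mathfrak a_n$ for every $n\le N$. Indeed, it kills each $x_m$ and sends $w-tx_n$ to $\sum_{m\le N,\,m\ne n}x_m$. Setting $\theta_N(y_n)=0$ extends it to a derivation of $A/(y_n:n>N)$.

The algebra $A/J^N$ is a quotient of $A/(y_n:n>N)$, so we obtain a derivation $A\to A/J^N$ lifting $\xi$. Thus $\xi$ lies in the image of $H(G^0/G^N)\to H(G^0/G^1)$, and this image is $E_N^{0,*}$.

*The class $\xi$ is not in the image of $\chi$.* By Steps 2 and 5, $\chi$ is the map $H(G^0)\to H(G^0/G^1)$ induced by the augmentation. If $\xi$ were in its image, there would be a derivation $\theta:A\to A$ of degree $-2$ with $\theta(t)=1$ and $\theta(x_n)=0$ for all $n$.

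Write $\theta(w)=ct+\sum_mc_mx_m$. The sum is finite, so we can choose $n$ with $c_n=0$. Applying $\theta$ to the relation $(w-tx_n)y_n=0$ gives
$$(\theta(w)-x_n)\,y_n+(w-tx_n)\,\theta(y_n)=0.$$
Project $S$-linearly onto the summand $(S/\mathfrak a_n)y_n$. The second term vanishes because $w-tx_n\in\mathfrak a_n$. We obtain $ct-x_n=0$ in $k[t,x_n]$, a contradiction. ∎
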